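\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tu}{\tilde u}
\renewcommand{\hat}{\widehat}

\title{Adaptive Thresholding of Covariance Operators without Chaining}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof of the operator norm bound of Al-Ghattas and Sanz-Alonso for adaptive threshold estimators of sparse covariance operators. We replace uniform control of empirical processes by scalar tail bounds: the points at which these bounds fail contribute little in Hilbert--Schmidt norm. The expected supremum of the process enters the argument through Sudakov's inequality at a single scale. We also show that the original statement needs two corrections. Its sample size condition must refer to the associated Gaussian process, and for small samples the estimator based on empirical fourth moments has an additional error term, which we determine up to constants.
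\end{abstract}

\section{Introduction}
This paper revisits the estimation of a sparse covariance operator $C$ from $N$ independent copies of a nonstationary process. Al-Ghattas and Sanz-Alonso \cite{AS} threshold the sample covariance function at a level that varies with location. Their main result, \cite[Theorem 2.3]{AS}, asserts that with probability at least $1-c_1e^{-N\rho_N^2}$ the resulting estimator has operator norm error at most
\begin{equation}\label{eq:target}
c_2R_q^q\rho_N^{1-q},\qquad \rho_N=c_0m/\sqrt N .
\end{equation}
Here $R_q^q$ measures sparsity, and $m$ is the expected supremum of the normalized Gaussian process associated to the data. Their proof controls empirical second and fourth moments uniformly over the domain, by generic chaining.

We show that uniform control is unnecessary. Any given pair of points is well estimated, except with probability exponentially small in $N\rho_N^2$. By Fubini's theorem, the badly estimated pairs then contribute a kernel whose Hilbert--Schmidt norm is exponentially small compared with $\rho_N\tr(C)$. This is enough, because a short covering argument gives
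\[
\tr(C)\le 2e^{c_*m^2}\|C\| .
\]
The proof uses Bernstein's inequality for real random variables, Markov's inequality, the Schur test and Sudakov's inequality. Two further classical Gaussian inequalities serve only to compare the data-driven radius with $\rho_N$.

As printed, \cite[Theorem 2.3]{AS} is false in two respects, so we cannot prove it verbatim. First, its sample size condition is written in terms of the observed process. For non-Gaussian data it must be written in terms of the associated Gaussian process, which is how the proofs in \cite{AS} use it. Second, for one of the two estimators in \cite{AS}, the error contains a further term of order $R_q^q\min\{1,m^3/N\}$, which is negligible once $N\ge m^4$. We give counterexamples for both points. Subject to these necessary corrections we prove the whole theorem, with the stated probability, for sub-Gaussian data and for the data-driven radius.

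\subsection{Related Work}
\subsubsection{Finite Dimension}
Operator norm bounds for thresholded covariance matrices go back to \cite{BL}, and entry-dependent thresholds to \cite{CL}. The closest precedent for our argument is the upper bound of Cai and Zhou \cite{CZ}. They treat well-estimated entries by row sums and the other entries by the expected sum of their squares, at the cost of a power of the matrix dimension. We adopt this decomposition and their entrywise case analysis. To use it for operators, we weight the domain by the marginal variance. The matrix dimension is then replaced by the effective dimension $r(C):=\tr(C)/\|C\|$ familiar from \cite{KL}.

\subsubsection{Infinite Dimension}
Thresholding of covariance operators was analyzed through sup-norm bounds in \cite{ACSW1}. Minimax lower bounds appear in \cite{ACSW2}, where $\log r(C)$ also arises in the rate for banded operators. The proof in \cite{AS} rests on the multi-product empirical process inequality of \cite{ACS} and on the majorizing measure theorem. A simpler proof of the tensor concentration inequality of \cite{ACS} is given in \cite{AV}, and an extension to $L^q$ empirical processes in \cite{Shang}; both still use chaining. We use none of these results. Statement numbers from \cite{AS} refer to the arXiv version that invokes \cite{ACS}.

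\subsection{Outline}
Section~\ref{sec:main} states the results. Section~\ref{sec:error} contains the complete proof of the bound \eqref{eq:target}, stated as Theorem~\ref{thm:main}. Section~\ref{sec:small} concerns the two corrections, and Section~\ref{sec:conc} concludes.

\paragraph{Notation}
The symbols $\lesssim$ and $c'$ stand for constants that depend only on the parameters $K$ and $\nu$ introduced below. No constant depends on $q$ or $d$. We use the convention $0^0=0$.

\section{Main Results}\label{sec:main}
We first recall the framework of \cite{AS}, then state the error bound, and finally describe the small sample regime.

\subsection{Setting and Estimators}
Let $u,u_1,\dots,u_N$ be i.i.d.\ centered, jointly measurable, square-integrable processes on $D=[0,1]^d$. Write $k(x,y)=\E[u(x)u(y)]$, and let $C$ be the integral operator on $L_2(D)$ with kernel $k$. We take $\sigma(x):=k(x,x)^{1/2}$ to be positive, and set $\tu=u/\sigma$ and $\tu_n=u_n/\sigma$.

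The process is \emph{$K$-sub-Gaussian} if $\E e^{X^2/K^2}\le2$ for every $X$ of variance at most one in the closed linear span $\mathcal H\subset L_2(\P)$ of the variables $u(x)$. This forces $K\ge1$. In \cite{AS} the condition is stated for the variables $\langle u,w\rangle$ and applied to point values. By Lebesgue differentiation and Fatou's lemma, the two versions agree after deleting a null set from $D$.

The process is \emph{pre-Gaussian} if there is a centered Gaussian process $v$ with covariance function $k$. Gaussian processes are taken to be separable, and we put
\[
m:=\E\sup_{x\in D}\frac{v(x)}{\sigma(x)} .
\]
Let $\hat k(x,y)=N^{-1}\sum_nu_n(x)u_n(y)$. The variance component $\theta(x,y)=\mathrm{var}(u(x)u(y))$ has the sample-based and Wick's-based estimators
\[
\hat\theta_\sS(x,y)=\frac1N\sum_{n=1}^Nu_n^2(x)u_n^2(y)-\hat k^2(x,y),\qquad
\hat\theta_\sW(x,y)=\hat k(x,x)\hat k(y,y)+\hat k^2(x,y).
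\]
For $\sA\in\{\sS,\sW\}$ and a radius $\varrho>0$, the estimator $\hat C^\sA_\varrho$ is the integral operator with kernel $\hat k\,\one\{|\hat k|\ge\varrho\,\hat\theta_\sA^{1/2}\}$. The population and data-driven radii are
\[
\rho_N=\frac{c_0m}{\sqrt N},\qquad \hat\rho_N=\frac{c_0\hat m}{\sqrt N},\qquad\text{where}\quad
\hat m:=\frac1N\sum_{n=1}^N\sup_{x\in D}\frac{u_n(x)}{\hat k^{1/2}(x,x)} .
\]

\subsection{Error Bound for Adaptive-threshold Estimator}
\begin{assumption}\label{ass}
The process $u$ is $K$-sub-Gaussian, and:
\begin{enumerate}[label=(\roman*)]
\item for some $q\in[0,1)$, $\ \sup_{x\in D}\int_D(\sigma(x)\sigma(y))^{1-q}|k(x,y)|^q\,dy\le R_q^q$;
\item for some $\nu\in(0,1]$, $\ \theta(x,y)\ge\nu\sigma^2(x)\sigma^2(y)$ for all $x,y\in D$;
\item $u$ is pre-Gaussian and $\sqrt N\ge m/c$, for a sufficiently small constant $c$.
\end{enumerate}
\end{assumption}

For Gaussian data these are the conditions of \cite[Assumption 2.1]{AS}. For other data, (iii) incorporates the first correction; see Remark~\ref{rem:uv}. As in \cite{AS}, a constant is regarded as universal if it depends only on $K$ and $\nu$.

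\begin{theorem}\label{thm:main}
Let $c_0$ be sufficiently large in terms of $K$ and $\nu$. There are constants $c,c_1,c_2>0$, depending only on $c_0,K,\nu$, with the following property. Let Assumption~\ref{ass} hold, and let either $\sA=\sW$, or $\sA=\sS$ and $N\ge m^4$. Then, with probability at least $1-c_1e^{-N\rho_N^2}$,
\[
\|\hat C^\sA_{\rho_N}-C\|\le c_2R_q^q\rho_N^{1-q}.
\]
If $u$ is Gaussian, the same conclusion holds for $\hat C^\sA_{\hat\rho_N}$.
\end{theorem}

\begin{remark}
The theorem goes beyond \cite{AS} in covering the Wick's-based estimator for non-Gaussian data. The proof also shows that $m$ can be replaced by $\sqrt{\log(e\,r(C))}$ in the population radius; see Proposition~\ref{prop}. This quantity is finite even when $m=\infty$, as happens for Brownian motion.
\end{remark}

\subsection{The Sample-based Estimator for Small Samples}
The next result treats the remaining case, $\sA=\sS$ and $N<m^4$.

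\begin{theorem}\label{thm:small}
\begin{enumerate}[label=(\alph*)]
\item Let Assumption~\ref{ass} hold, with constants as in Theorem~\ref{thm:main}. With probability at least $1-c_1e^{-N\rho_N^2}$,
\[
\|\hat C^\sS_{\rho_N}-C\|\le c_2R_q^q\Bigl(\rho_N^{1-q}+\min\{1,m^3/N\}\Bigr).
\]
If $u$ is Gaussian, the same conclusion holds for $\hat C^\sS_{\hat\rho_N}$.
\item Fix any $c_0>0$ and $q\in[0,1)$. Let $p\to\infty$, and let $N=N_p$ satisfy $N/\log p\to\infty$ and $N\le(\log p)^2$. For all large $p$ there is a Gaussian process on $[0,1]$ satisfying Assumption~\ref{ass}, with $m$ of order $\sqrt{\log p}$, such that with probability tending to one
\[
\|\hat C^\sS_{\varrho}-C\|\ge c_3R_q^q\min\{1,m^3/N\}\qquad\text{for }\varrho\in\{\rho_N,\hat\rho_N\}.
\]
The constant $c_3>0$ depends only on $c_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus \eqref{eq:target} holds for $\sA=\sS$ when $\min\{1,m^3/N\}=O(\rho_N^{1-q})$, and it can fail whenever the ratio of these two quantities diverges. For instance, if $N=\lceil(\log p)^{5/4}\rceil$, then $\rho_N\to0$ while the error remains of order $R_q^q$. For $q=0$ the bound fails throughout $m^2\ll N\ll m^4$, so the condition $N\ge m^4$ in Theorem~\ref{thm:main} is sharp up to a constant. The gap in \cite{AS} lies in the proof of Lemma 3.1 there. That proof absorbs $m^4/N$ into $m/\sqrt N$, which requires $N$ to be at least of order $m^6$.
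\end{remark}

\section{Error Analysis for Adaptive-threshold Estimator}\label{sec:error}
This section proves Theorem~\ref{thm:main}. We first obtain a bound in terms of the effective dimension, and then relate the effective dimension and $\hat m$ to $m$.

Fix $\sA\in\{\sS,\sW\}$ and define the normalized kernels
\[
\kappa(x,y)=\frac{k(x,y)}{\sigma(x)\sigma(y)},\qquad
\hat\kappa(x,y)=\frac{\hat k(x,y)}{\sigma(x)\sigma(y)},\qquad
\Delta=\hat\kappa-\kappa,\qquad
\vartheta(x,y)=\frac{\hat\theta_\sA(x,y)}{\sigma^2(x)\sigma^2(y)} .
\]
Let $\mu(dx)=\sigma^2(x)\,dx$, so that $\mu(D)=\tr(C)$. For a kernel $b$, let $\|b\|_\mu$ be the norm of the corresponding integral operator on $L_2(\mu)$. It equals the norm of the operator on $L_2(D)$ with kernel $\sigma(x)b(x,y)\sigma(y)$. We use three standard facts:
\begin{itemize}
\item $\|b\|_\mu\le\|b'\|_\mu$ if $|b|\le b'$;
\item $\|b\|_\mu^2\le\iint b^2\,d\mu\,d\mu$ (the Hilbert--Schmidt bound);
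\item $\|b\|_\mu\le\sup_x\int|b(x,y)|\,d\mu(y)$ if $b$ is symmetric (the Schur test).
\end{itemize}
The Schur test on $L_2(D)$, Assumption~\ref{ass}~(i) and $|\kappa|\le1$ give
\begin{equation}\label{eq:schur}
\|C\|=\|\kappa\|_\mu\le\bigl\||\kappa|^q\bigr\|_\mu\le R_q^q .
\end{equation}
Testing $\kappa$ against the indicator of a measurable set $B\subset D$ gives
\begin{equation}\label{eq:test}
\iint_{B\times B}\kappa\,d\mu\,d\mu\le\|C\|\,\mu(B).
\end{equation}
Finally, we recall Bernstein's inequality \cite[Lemma 2.7.7 and Corollary 2.8.3]{V}. There is $\beta=\beta(K)\in(0,1]$ such that, if $X,Y\in\mathcal H$ have variance at most one and $(X_n,Y_n)$ are i.i.d.\ copies of $(X,Y)$, then
\begin{equation}\label{eq:bern}
\P\Bigl(\Bigl|\frac1N\sum_{n=1}^NX_nY_n-\E[XY]\Bigr|>s\Bigr)\le2e^{-\beta Ns^2},\qquad 0\le s\le1 .
\end{equation}

\subsection{A Bound in Terms of the Effective Dimension}
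Define the constants
\[
a=\sqrt\nu/8,\qquad \gamma=\beta a^2/8,\qquad \ell=\lceil6/\gamma\rceil,\qquad L=\sqrt{6/\beta}.
\]
Let $\rho_0\in(0,1]$ be sufficiently small in terms of $K$ and $\nu$. Throughout this subsection, $\rho$ is a number satisfying
\begin{equation}\label{eq:standing}
0<\rho\le\rho_0,\qquad t:=N\rho^2\ge\gamma^{-1}\log\bigl(e\,r(C)\bigr).
\end{equation}
In particular, $t\ge1$ and $r(C)\le e^{\gamma t}\le e^t$. Put $\omega=1$ if $\sA=\sW$, and $\omega=1+t/\sqrt N$ if $\sA=\sS$.

\begin{proposition}\label{prop}
Under Assumption~\ref{ass}~(i)--(ii) and \eqref{eq:standing}, with probability at least $1-c'e^{-t}$,
\[
\|\hat C^\sA_\varrho-C\|\lesssim R_q^q(\omega\rho)^{1-q}\qquad\text{for all }\varrho\in[\rho/2,2\rho].
\]
\end{proposition}

The proof uses three lemmas, under the same hypotheses. They concern a fixed pair of points, a fixed row, and the pairs left over.

\begin{lemma}\label{lem:pair}
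For each $x,y\in D$, with probability at least $1-6e^{-6t}$,
\begin{equation}\label{eq:good}
|\Delta(x,y)|\le L\rho\qquad\text{and}\qquad \sqrt\nu/2\le\vartheta^{1/2}(x,y)\le12K^2\omega .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $L\rho_0\le\sqrt\nu/2$. By \eqref{eq:bern}, the first inequality fails with probability at most $2e^{-6t}$. If $\sA=\sW$, applying it at $(x,y)$, $(x,x)$ and $(y,y)$ gives $1/4\le\vartheta\le9/2$, as required. Now let $\sA=\sS$. With $\xi_n=\tu_n(x)\tu_n(y)$ we have
\[
\vartheta=\frac1N\sum_n(\xi_n-\kappa)^2-\Delta^2\le\frac1N\sum_n\xi_n^2 .
\]

\emph{Controlling the lower tail} (as in \cite{Maurer}). The variables $Z_n=(\xi_n-\kappa)^2\ge0$ satisfy $\E Z_n\ge\nu$ and $\E Z_n^2\le b_4$, for a constant $b_4=b_4(K)$. Hence $\E e^{-\lambda Z_n}\le1-\lambda\nu+\lambda^2b_4/2$ for $\lambda\ge0$. Markov's inequality with $\lambda=\nu/(2b_4)$ shows that $N^{-1}\sum_nZ_n\ge\nu/2$, except with probability $e^{-N\nu^2/(8b_4)}$. This is at most $e^{-6t}$ if $\rho_0$ is small. Together with $\Delta^2\le\nu/4$, we obtain $\vartheta\ge\nu/4$.

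\emph{Controlling the upper tail.} Put $\zeta_n=|\xi_n|/(2K^2)$, so that $\E e^{2\zeta_n}\le2$ by Cauchy--Schwarz. Let $\phi(z)=\min\{z,z^2/\sqrt N\}$. Split the vector $\zeta$ into its entries at most $\sqrt N$ and the rest. Using $\sqrt z\le\sqrt N+z/\sqrt N$ for the first part and $\|\cdot\|_2\le\|\cdot\|_1$ for the second, we get
\[
\|\zeta\|_2\le\sqrt N+\sum_n\phi(\zeta_n).
\]
Since $e^z\le1+ze^z$ and $z^2\le e^z$ for $z\ge0$,
\[
\E e^{\phi(\zeta_n)}\le1+\E[\zeta_n^2e^{\zeta_n}]/\sqrt N\le1+2/\sqrt N .
\]
Thus $\E e^{\|\zeta\|_2}\le e^{3\sqrt N}$, and $\|\zeta\|_2\le3\sqrt N+6t$ except with probability $e^{-6t}$. On that event, $\vartheta^{1/2}\le2K^2\|\zeta\|_2/\sqrt N\le12K^2\omega$.
\end{proof}

The next lemma bounds the part of a row on which the noise is comparable to the threshold. Sampling $\ell$ points from this set is in the spirit of Maurey's empirical method \cite{Pisier}.

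\begin{lemma}\label{lem:row}
Let $F_x=\{y:|\Delta(x,y)|>a\rho\}$. For each $x\in D$, $\ \P\bigl(\mu(F_x)>2\ell\|C\|\bigr)\le8e^{-6t}$.
\end{lemma}
\begin{proof}
Let $F=\{y:\Delta(x,y)>a\rho\}$. We show that $\P(\mu(F)\ge\ell\|C\|)\le4e^{-6t}$; the other sign is handled identically. For $\mathbf y\in D^\ell$ let
\[
V(\mathbf y)=\sum_{i,j=1}^\ell\kappa(y_i,y_j)=\mathrm{var}\Bigl(\sum_{j=1}^\ell\tu(y_j)\Bigr),
\]
and consider the deterministic set $T=\{\mathbf y:V(\mathbf y)\le4\ell\}$.

Suppose that $\mu(F)\ge\ell\|C\|$. By \eqref{eq:test}, the $\mu^{\otimes\ell}$-average of $V$ over $F^\ell$ is at most $\ell+\ell^2\|C\|/\mu(F)\le2\ell$. Markov's inequality then gives
\[
\mu^{\otimes\ell}(T\cap F^\ell)\ge\tfrac12\mu(F)^\ell\ge\tfrac12\|C\|^\ell .
\]
On the other hand, fix $\mathbf y\in T$. Apply \eqref{eq:bern} with $X=\tu(x)$, $Y=\sum_j\tu(y_j)/(2\sqrt\ell)$ and $s=a\rho\sqrt\ell/2$, noting that $s\le1$ if $\rho_0$ is small. This gives $\P(\mathbf y\in F^\ell)\le2e^{-2\gamma\ell t}$. By Fubini's theorem,
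\[
\E\,\mu^{\otimes\ell}(T\cap F^\ell)\le2\,\tr(C)^\ell e^{-2\gamma\ell t}.
\]
Comparing the last two displays, $\P(\mu(F)\ge\ell\|C\|)\le4r(C)^\ell e^{-2\gamma\ell t}\le4e^{-\gamma\ell t}\le4e^{-6t}$.
\end{proof}

\begin{lemma}\label{lem:bad}
Let $H=|\Delta|+\rho\,\vartheta^{1/2}$. Let $G\subset D\times D$ be a jointly measurable random set such that $\P((x,y)\notin G)\lesssim e^{-6t}$ for all $x,y$. Then $\|H\one_{G^c}\|_\mu\le\rho\|C\|$ with probability at least $1-c'e^{-t}$.
\end{lemma}
\begin{proof}
Expanding the fourth power gives $\E\Delta^4\lesssim N^{-2}\le\rho^4$. Jensen's inequality gives $\E\vartheta^2\lesssim1$, since the eighth moments of $\tu$ are bounded in terms of $K$. Hence $\E H^4\lesssim\rho^4$ at every pair. By Fubini and Cauchy--Schwarz,
\[
\E\|H\one_{G^c}\|_\mu^2\le\iint\E[H^2\one_{G^c}]\,d\mu\,d\mu\lesssim\rho^2e^{-3t}\,\tr(C)^2\le\rho^2\|C\|^2e^{-t}.
\]
Markov's inequality concludes the proof.
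\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Put $\tau=\varrho\,\vartheta^{1/2}$ and $\mathcal E=\hat\kappa\,\one\{|\hat\kappa|\ge\tau\}-\kappa$, so that $\|\hat C^\sA_\varrho-C\|=\|\mathcal E\|_\mu$. At a retained pair, $|\mathcal E|=|\Delta|$ and $|\kappa|\ge\tau-|\Delta|$. At a discarded pair, $|\mathcal E|=|\kappa|<\tau+|\Delta|$. In both cases $|\mathcal E|\le\tau+|\Delta|\le2H$, and
\[
|\mathcal E|\le
\begin{cases}
\min\{|\kappa|,2\tau\}&\text{if }|\Delta|\le\tau/2,\\
3|\Delta|&\text{if }|\Delta|>\tau/2.
\end{cases}
\]
Let $G$ be the symmetric set of pairs $(x,y)$ at which \eqref{eq:good} holds and both $\mu(F_x)$ and $\mu(F_y)$ are at most $2\ell\|C\|$. On $G$ we have $\tau/2\ge a\rho$ and $|\Delta|\le L\rho$. Therefore, for every $\varrho\in[\rho/2,2\rho]$,
\begin{equation}\label{eq:split}
|\mathcal E|\le\min\{|\kappa|,4\rho\,\vartheta^{1/2}\}\one_G+3L\rho\,\one\{|\Delta|>a\rho\}\one_G+2H\one_{G^c}=:I_1+I_2+I_3 .
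\end{equation}

\emph{Controlling $I_1$.} We have $I_1\le|\kappa|^q(48K^2\omega\rho)^{1-q}$, so $\|I_1\|_\mu\lesssim R_q^q(\omega\rho)^{1-q}$ by \eqref{eq:schur}.

\emph{Controlling $I_2$.} The Schur test and the definition of $G$ give $\|I_2\|_\mu\le6L\ell\rho\|C\|$.

\emph{Controlling $I_3$.} By Lemmas~\ref{lem:pair} and~\ref{lem:row}, $\P((x,y)\notin G)\le22e^{-6t}$. Lemma~\ref{lem:bad} then gives $\|I_3\|_\mu\le2\rho\|C\|$ with probability at least $1-c'e^{-t}$.

Since $\rho\|C\|\le R_q^q\rho^{1-q}$, the result follows.
\end{proof}

\subsection{The Expected Supremum and the Data-driven Radius}
\begin{lemma}\label{lem:trace}
There is an absolute constant $c_*$ such that $r(C)\le2e^{c_*m^2}$.
\end{lemma}
\begin{proof}
Equip $D$ with the pseudometric $\|\tu(x)-\tu(y)\|_{L_2(\P)}=(2-2\kappa(x,y))^{1/2}$, which is also that of $v/\sigma$. By Sudakov's inequality \cite[Theorem 7.4.1]{V}, any set of points at mutual distances greater than $1/2$ has at most $e^{c_*m^2}$ elements. The closed balls of radius $1/2$ around a maximal such set cover $D$. If $B$ is one of these balls, then $\kappa\ge1/2$ on $B\times B$, so \eqref{eq:test} gives $\mu(B)\le2\|C\|$. Summing over the balls proves the claim.
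\end{proof}

For the data-driven radius we quote two classical facts. The first is Gaussian concentration \cite[Theorem 5.5]{BLM}: a $1$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\E e^{\lambda(f-\E f)}\le e^{\lambda^2/2}$ for all real $\lambda$. The second is Gordon's inequality \cite[Corollary 1.2]{Gordon}. Let $\Gamma$ be an $N\times j$ standard Gaussian matrix, let $g$ be one of its rows, and let $T\subset\mathbb R^j$ be a finite set of unit vectors with $w=\E\max_{z\in T}\langle g,z\rangle$. Then
\[
\sqrt N-1-w\le\E\min_{z\in T}\|\Gamma z\|_2\le\E\max_{z\in T}\|\Gamma z\|_2\le\sqrt N+w .
\]

\begin{lemma}\label{lem:radius}
If $u$ is Gaussian, $m\ge15$ and $\sqrt N\ge20m$, then $|\hat m-m|\le m/2$ with probability at least $1-3e^{-N/200}$.
\end{lemma}
\begin{proof}
Let $s(x)=\hat\kappa^{1/2}(x,x)$. On a finite subset of $D$ we can write $\tu(x)=\langle g,z_x\rangle$ with unit vectors $z_x$, and then $\sqrt N s(x)=\|\Gamma z_x\|_2$. The minimum and maximum in Gordon's inequality are $1$-Lipschitz in $\Gamma$. By concentration and separability, with probability at least $1-2e^{-N/200}$,
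\[
\sup_x|s(x)-1|\le\frac{1+m}{\sqrt N}+\frac1{10}\le\frac15,\qquad\text{and so}\qquad\sup_x\Bigl|\frac1{s(x)}-1\Bigr|\le\frac14 .
\]
Put $M_n=\sup_x\tu_n(x)$. The maps $z\mapsto z\pm|z|/4$ are increasing, so on this event $\sup_x\tu_n(x)/s(x)$ is within $|M_n|/4$ of $M_n$. Hence
\[
|\hat m-m|\le\frac m4+\frac5{4N}\sum_n|M_n-m| .
\]
Gaussian concentration also gives $\E e^{|M_n-m|}\le2\sqrt e\le e^2$, so $\sum_n|M_n-m|\le3N$ except with probability $e^{-N}$. Then $|\hat m-m|\le m/4+15/4\le m/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c_1\ge e^{225c_0^2}$. There is then nothing to prove unless $m\ge15$, in which case Lemma~\ref{lem:trace} gives $\log(e\,r(C))\le(1+c_*)m^2$. Thus $\rho=\rho_N$ and $t=c_0^2m^2$ satisfy \eqref{eq:standing}, provided that $c_0^2\ge(1+c_*)/\gamma$ and $c\le\rho_0/c_0$. In both cases of the theorem $\omega\le1+c_0^2$, so Proposition~\ref{prop} gives the first claim.

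For Gaussian data, decrease $c$ so that $c\le1/20$ and $c_0^2c^2\le1/200$. By Lemma~\ref{lem:radius}, $\hat\rho_N\in[\rho_N/2,2\rho_N]$ except with probability $3e^{-N/200}\le3e^{-t}$. Proposition~\ref{prop} holds simultaneously for all radii in this interval, which gives the second claim.
\end{proof}

\begin{remark}
Lemma~\ref{lem:row} is needed only to reach the exponent $N\rho_N^2=c_0^2m^2$ in the probability. Without it, one can move all pairs with $|\Delta|>a\rho$ into $G^c$. Then $I_2$ vanishes, and the same computation gives a failure probability of at most $c_1e^{-m^2}$. This is the probability that the proof in \cite{AS} arrives at.
\end{remark}

\section{Error Analysis for Small Samples}\label{sec:small}
This section proves Theorem~\ref{thm:small} and justifies the form of Assumption~\ref{ass}~(iii). It is not used in the proof of Theorem~\ref{thm:main}. Throughout, $\sA=\sS$.

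\subsection{Upper Bound}
Only the term $I_1$ in \eqref{eq:split} needs a new estimate. Assume \eqref{eq:standing} and isolate the large values of the data by setting
\[
w_n(x)=|\tu_n(x)|\,\one\{|\tu_n(x)|>1/\rho\},\qquad
B_x=\{y:|\kappa(x,y)|>\rho\},\qquad
Q(x)=\sum_n\int_{B_x}w_n^2\,d\mu .
\]

\begin{lemma}\label{lem:large}
There is $L'=L'(K)\ge1$ such that, for each $x,y\in D$, each of the inequalities
\begin{equation}\label{eq:large}
\vartheta^{1/2}(x,y)\le L'+\frac1{\sqrt N}\sum_nw_n(x)w_n(y),\qquad Q(x)\le L't\|C\|
\end{equation}
holds with probability at least $1-e^{-6t}$.
\end{lemma}
\begin{proof}
\emph{Controlling $\vartheta$.} Let $\chi_n=|\tu_n(x)\tu_n(y)|-w_n(x)w_n(y)$. This vanishes unless one of the two factors is at most $1/\rho$ in absolute value, so $\rho^2\chi_n^2\le\tu_n^2(x)+\tu_n^2(y)$. With $\lambda=\rho^2/(4K^2)$,
\[
\E e^{\lambda\chi_n^2}\le1+\lambda\,\E\bigl[\tu^2(x)\tu^2(y)\,e^{(\tu^2(x)+\tu^2(y))/(4K^2)}\bigr]\le1+c'\rho^2 .
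\]
By Markov's inequality, $\sum_n\chi_n^2\le(c'+6)t/\lambda\lesssim N$ except with probability $e^{-6t}$. The first claim follows from $\sqrt N\vartheta^{1/2}\le\|\chi\|_2+\sum_nw_n(x)w_n(y)$.

\emph{Controlling $Q$.} For $f=\kappa(x,\cdot)$ we have
\[
\|f\|_{L_2(\mu)}^2=\E\bigl[\tu(x)\langle f,\tu\rangle_{L_2(\mu)}\bigr]\le\|C\|^{1/2}\|f\|_{L_2(\mu)} .
\]
Hence $\mu(B_x)\le\|C\|/\rho^2$. The covariance operator of $Y=\tu\one_{B_x}\in L_2(\mu)$ therefore has eigenvalues $s_j\le\|C\|$ with $\sum_js_j\le\|C\|/\rho^2$.

Choose $K_1=K_1(K)\ge1$ such that $\E e^X\le e^{K_1\E X^2}$ for all $X\in\mathcal H$ \cite[Proposition 2.5.2]{V}. We linearize with independent standard Gaussians $g_j$, as in \cite{HKZ}. If $Y_j$ are the coordinates of $Y$ in the eigenbasis and $0\le8\lambda K_1\|C\|\le1$, then
\[
\E e^{\lambda\sum_jY_j^2}=\E e^{\sqrt{2\lambda}\sum_jg_jY_j}\le\E e^{2\lambda K_1\sum_js_jg_j^2}=\prod_j(1-4\lambda K_1s_j)^{-1/2}\le e^{4\lambda K_1\|C\|/\rho^2}.
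\]
This holds for finitely many coordinates, and so for all of them by monotone convergence.

Let $Z=\|C\|^{-1}\int_{B_x}w_1^2\,d\mu$ and $\epsilon=1/(32K_1K^2)$. Taking $\lambda=2\epsilon/\|C\|$ above gives $\|e^{\epsilon Z}\|_{L_2(\P)}\le e^{1/(8K^2\rho^2)}$. Moreover $\E w_1^4(y)\lesssim e^{-1/(2K^2\rho^2)}$ for every $y$, so Minkowski's inequality gives $\|Z\|_{L_2(\P)}\lesssim\rho^{-2}e^{-1/(4K^2\rho^2)}$. Consequently,
\[
\E e^{\epsilon Z}\le1+\epsilon\,\E[Ze^{\epsilon Z}]\le1+c'\rho^{-2}e^{-1/(8K^2\rho^2)}\le1+c'\rho^2 .
\]
Since $Q(x)/\|C\|$ is a sum of $N$ independent copies of $Z$, Markov's inequality gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}~(a)]
As in the proof of Theorem~\ref{thm:main}, we may assume that $\rho=\rho_N$ satisfies \eqref{eq:standing}, and it suffices to treat all $\varrho\in[\rho/2,2\rho]$ at once. Shrink $G$ by also requiring \eqref{eq:large} at $(x,y)$ and at $(y,x)$. By Lemma~\ref{lem:large}, the decomposition \eqref{eq:split} and the bounds on $I_2$ and $I_3$ remain valid. Now
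\[
I_1\le\min\{|\kappa|,4L'\rho\}+\frac{4\rho}{\sqrt N}\,b,\qquad
b(x,y):=\one_G(x,y)\,\one\{|\kappa(x,y)|>\rho\}\sum_nw_n(x)w_n(y).
\]
The first kernel has norm $\lesssim R_q^q\rho^{1-q}$ by \eqref{eq:schur}. For the second, use the symmetry of $b$ and the inequality
\[
2|f(x)f(y)|\,w_n(x)w_n(y)\le f^2(x)w_n^2(y)+f^2(y)w_n^2(x).
\]
They show that, for every $f\in L_2(\mu)$,
\[
\iint|f(x)|\,b(x,y)\,|f(y)|\,d\mu\,d\mu\le\int_{\{Q\le L't\|C\|\}}f^2Q\,d\mu\le L't\|C\|\int f^2\,d\mu .
\]
Hence $\|I_1\|_\mu\lesssim R_q^q(\rho^{1-q}+\rho t/\sqrt N)$, where $\rho t/\sqrt N=c_0^3m^3/N$. Since $I_1\le|\kappa|$, we also have $\|I_1\|_\mu\le R_q^q$. The result follows.
\end{proof}

\subsection{Lower Bounds}
We embed random vectors as piecewise constant processes, as in \cite{AS,ACSW2}. The idea is that a single large observation can raise the threshold above a true correlation.

\begin{proof}[Proof of Theorem~\ref{thm:small}~(b)]
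Put $s=\frac12\sqrt{\log p}$ and
\[
\eta=\min\{1/2,\,c_0/5\}\cdot\min\{1,\,s^3/N\}.
\]
Partition $[0,1]$ into $2p$ intervals $J_1,J_1',\dots,J_p,J_p'$ of equal length. Let $u=g_i$ on $J_i$ and $u=g_i'$ on $J_i'$, where the $(g_i,g_i')$ are independent Gaussian pairs with mean zero, unit variances and correlation $\eta$. For large $p$ we have $2s\le m\le\sqrt{2\log(2p)}$, and Assumption~\ref{ass} holds with $\nu=1$ and $R_q^q=1/p$.

On $[s,s+1]^2$ the density of $(g_i,g_i')$ is at least $(2\pi)^{-1}e^{-4(s+1)^2/3}=p^{-1/3-o(1)}$. So, with probability tending to one, the first sample $u_1$ has a pair in this square. Let $i$ be the first such index; it is independent of $u_2,\dots,u_N$. On $J_i\times J_i'$ the products $\xi_n=u_n(x)u_n(y)$ are constant, and $s^2\le\xi_1\le(s+1)^2$.

The assumptions on $N$ imply that $(s+1)^2/N=o(\eta)$ and $\eta\sqrt N\to\infty$. By Chebyshev's inequality applied to $\xi_2,\dots,\xi_N$, we have $|\hat k|\le2\eta\le1$ on $J_i\times J_i'$ with probability tending to one. On that event,
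\[
\hat\theta_\sS=\frac1N\sum_n(\xi_n-\hat k)^2\ge\frac{(s^2-1)^2}{N}\ge\frac{s^4}{4N}.
\]
By Lemma~\ref{lem:radius}, with probability tending to one both radii satisfy $\varrho\ge\rho_N/2\ge c_0s/\sqrt N$. Then
\[
\varrho\,\hat\theta_\sS^{1/2}\ge\frac{c_0s^3}{2N}>2\eta\ge|\hat k| .
\]
The estimator therefore vanishes on $J_i\times J_i'$, where $k=\eta$. Testing against the indicators of $J_i$ and $J_i'$ gives $\|\hat C^\sS_\varrho-C\|\ge\eta/(2p)=\eta R_q^q/2$. This is the claim, since $m$ is of order $s$.
\end{proof}

\begin{remark}[The sample size condition]\label{rem:uv}
Assumption 2.1~(iii) of \cite{AS} has $\E\sup_x\tu(x)$ in place of $m$. This does not suffice for non-Gaussian data. Let $u$ be constant on each of $p$ equal intervals, with independent values $0,\sqrt2,-\sqrt2$ taken with probabilities $\frac12,\frac14,\frac14$. Then $K$ is an absolute constant, $\nu=1$, $R_q^q=1/p$ and $\E\sup_x\tu(x)\le\sqrt2$. The printed condition thus holds for a fixed large $N$ and all $p$.

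Let $J$ be the set on which all $N$ samples equal $\sqrt2$. As $p\to\infty$, its length $|J|$ tends to $4^{-N}$ in probability. On $J\times J$ we have $\hat k=2$ and $\hat\theta_\sS=0$, so these pairs are retained. Hence $\|\hat C^\sS_{\rho_N}-C\|\ge2|J|-1/p$. But $m$ is of order $\sqrt{\log p}$, so both $R_q^q\rho_N^{1-q}$ and $e^{-N\rho_N^2}$ tend to zero.
\end{remark}

\begin{remark}
Like the example in the lower bound of \cite{AS}, our two examples have finite rank. To make $C$ strictly positive definite, add on each interval $\delta$ times an independent stationary Ornstein--Uhlenbeck process. For fixed $p$ and $N$, the kernels $k,\theta,\hat k,\hat\theta_\sS$ converge uniformly as $\delta\to0$, and $m$, $\hat m$ and the sparsity integral converge as well. The comparisons with the threshold above are strict, so both conclusions persist for small $\delta=\delta(p,N)$, with adjusted constants.
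\end{remark}

\section{Conclusions and Future Work}\label{sec:conc}
The operator norm error of adaptive thresholding can be bounded from scalar tail estimates, and the expected supremum serves only as an upper bound on $\sqrt{\log r(C)}$. Two questions follow naturally.
\begin{itemize}
\item \emph{A radius based on the effective dimension.} Proposition~\ref{prop} tolerates a constant factor in the radius. An estimate of $\log(e\,r(C))$ up to a constant factor would therefore give a computable estimator for non-Gaussian data.
\item \emph{Heavier tails.} The decomposition \eqref{eq:split} is deterministic, and may be useful for robust estimators of $k$ and $\theta$ under moment assumptions.
\end{itemize}

\end{document}
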